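\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\CH}{CH}
\newcommand{\NE}{\overline{\mathrm{NE}}}

\newtheorem{LEM}{Lemma}
\newtheorem{REM}[LEM]{Remark}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newenvironment{DEF}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{PROOF}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Minimal models and moduli of point objects}
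\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

Let $X$ be a smooth complex projective variety, and let
$$
X\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_r
$$
be a minimal model program for it. Can this program be seen in the derived category $\dD(X)$? The variety $X$ is the moduli space of skyscraper sheaves. When a Bridgeland stability condition varies, some of these sheaves may become unstable and give way to other complexes of the same numerical class, so the moduli space changes. Toda asked whether every $X_i$ is such a moduli space, with the steps of the program given by wall-crossing \cite[Question 1.1]{T1}. The moduli spaces can be reducible, so one only expects $X_i$ to be the {\em main component}, the one which contains a general skyscraper sheaf.

In this paper we show that the answer is negative in every dimension $n\ge3$. We construct a smooth projective $n$-fold $X$ of general type which has only one minimal model program, ending with a variety $Y$. We prove that, whatever the numerical stability condition on $\dD(X)$, the main component of the moduli space of semistable objects of the class of a point is not isomorphic to $Y$. The same holds for the normalization of this component, and for stable objects in place of semistable ones (theorem \ref{main}). A moduli space means here a good moduli space in the sense of Alper \cite{Al}. This includes fine and coarse moduli spaces of stable objects.

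For $n=3$, the program consists of two divisorial contractions, and $Y$ has a single singular point, of type $cD_4$. For $n\ge4$, the program consists of one divisorial contraction.

The obstruction lies in the Grothendieck group of a fibre $E$ of the contraction $f\colon X\to Y$. We call a class in this group {\em null} if its restriction to each component of the exceptional locus vanishes. If $Y$ is a moduli space of point objects, then the universal family and its adjoint define an endofunctor of $\dD(X)$. Its kernel differs from the diagonal only over the exceptional locus, so it fixes every null class. On the other hand, it sends all complexes supported on $E$ into a finitely generated subgroup. Hence no divisible subgroup can contain a nonzero null class (theorem \ref{obstruction}). This part of the argument uses no stability condition.

In dimension at least four, we find such classes in the intermediate Jacobian of the fibre. In dimension three, the fibre contains a ruled surface over an elliptic curve, and the null classes come from the points of order two on this curve. To treat all stability conditions at once, we choose $Y$ finite over an abelian variety. This forces the objects of the main component to be supported on fibres of $f$.

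Toda's question goes back to Bridgeland's construction of threefold flops as moduli of perverse point sheaves \cite{Br1}. Toda gave a positive answer for surfaces \cite{T2}. He also realized the first step of the program for a threefold, by means of a conjectural stability condition \cite{T1}. Thus our examples break down at the first place not covered by his results. Other contractions of surfaces were studied by Tramel and Xia \cite{TX} and by Vilches \cite{Vi}, who also found an obstruction to contracting curves of positive genus. Stability conditions are now known to exist on every smooth projective variety \cite{Li}, and those in a distinguished component have proper good moduli spaces \cite{LLL}. Liu and Mao \cite{LM} have recently recalled the three-dimensional case of the question as a conjecture and proposed an approach to it.

The comparison of a correspondence with the diagonal follows the method of Bloch and Srinivas \cite{BS}. Finite generation of Grothendieck groups was used in a similar spirit by Dao, Iyama, Takahashi and Vial \cite{DITV} to obstruct noncommutative resolutions. The control of supports by a map to an abelian variety is due to Fu, Li and Zhao \cite{FLZ}, and it rests on a theorem of Polishchuk \cite{Po}.

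\section{Null classes on the fibres of a contraction}

\subsection{Grothendieck groups with supports}
\label{supports}

We work over $\cc$. Functors between derived categories are derived, and $\dD(X)$ is the bounded derived category of coherent sheaves. For a closed subset $Z$ of a variety $V$, let $\dD_Z(V)$ be the category of perfect complexes on $V$ which are acyclic outside $Z$, and let $K_Z(V)$ be its Grothendieck group. If $V$ is smooth, then $K_Z(V)$ is, by d\'evissage, the Grothendieck group $G(Z)$ of coherent sheaves on $Z$. It is generated by the structure sheaves of the subvarieties of $Z$.

By a {\em contraction} we mean a birational morphism $f\colon X\to Y$ from a smooth projective variety $X$, of dimension $n$, to a normal projective variety $Y$. Let $U\subset Y$ be the largest open set over which $f$ is an isomorphism. We identify $U$ with its preimage in $X$, and denote by $N_1,\dots,N_s$ the irreducible components of $X\setminus U$. Fix a closed point $y\in Y$ and put $E=f^{-1}(y)$.

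\begin{DEF}
A class $\xi\in K_E(X)$ is {\em null} if its restriction to $K_{E\cap N_i}(N_i)$ is zero for every $i$. The contraction is {\em obstructed at $y$} if some divisible subgroup of $K_E(X)$ contains a nonzero null class.
\end{DEF}

Let $P\in\dD(X\times X)$ be supported on $X\times_YX$. The integral functor
$$
F\longmapsto p_{2*}(p_1^*F\otimes P)
$$
preserves $\dD_E(X)$. We denote by $P_*$ the induced endomorphism of $K_E(X)$. It depends only on the class of $P$ in $G(X\times_YX)$, and it is additive in this class.

\begin{LEM}\label{fix}
If the restriction of $P$ to $U\times U$ is the structure sheaf of the diagonal, then $P_*\xi=\xi$ for every null class $\xi$.
\end{LEM}

\begin{PROOF}
The diagonal of $U$ is open in $X\times_YX$, and its complement lies over $X\setminus U$. By the localization sequence, we have in $G(X\times_YX)$ an equality
$$
[P]=[\oO_\Delta]+\sum_k c_k[\oO_{W_k}],\qquad c_k\in\zz,
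$$
where each $W_k$ is a subvariety of $X\times_YX$ whose first projection is contained in some $N_i$.

Let $W$ be one of these subvarieties, with projections $r_1\colon W\to N_i$ and $r_2\colon W\to X$. The functor with kernel $\oO_W$ is the composite
$$
\dD_E(X)\longrightarrow\dD_{E\cap N_i}(N_i)\xrightarrow{\ r_{2*}r_1^*\ }\dD_E(X),
$$
where the first arrow is restriction. Both functors are exact, so $(\oO_W)_*\xi=0$. Only the diagonal contributes to $P_*\xi$.
\end{PROOF}

\subsection{A three-dimensional example}
\label{three}

We begin with a construction which will be used for $m=3$ and for $m=4$. Let $A$ be an abelian variety of dimension $m$. Let $b\colon A'\to A$ be the blow-up of the origin, with exceptional divisor $\Pi\simeq\pp^{m-1}$. Choose an ample divisor $L$ on $A$ such that $2b^*L-m\Pi$ is very ample. A general member $D'$ of this linear system is smooth, and it meets $\Pi$ transversally along a smooth hypersurface $C\subset\Pi$ of degree $m$.

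Let $Y\to A$ be the double cover branched along $b(D')\in|2L|$. It is smooth outside the point $y$ over the origin, where it has a hypersurface singularity. Thus $Y$ is normal and Gorenstein, and $K_Y$ is the pull-back of $L$. We record two properties:
\begin{equation}\label{prop}
\mbox{$K_Y$ is ample, and $Y$ is finite over an abelian variety.}
\end{equation}
In particular, $Y$ contains no rational curves.

Now let $m=3$. Then $C$ is a plane cubic, and the singularity is $t^2=g(u,v,w)$, where the initial form of $g$ is the equation of $C$. Let $A''\to A'$ be the blow-up of $C$, with exceptional divisor $F$. The proper transforms $D''$ and $\Pi''$ of $D'$ and $\Pi$ are smooth and disjoint. With pull-backs omitted from the notation,
$$
D''+\Pi''\sim2(L-\Pi-F).
$$
Let $\pi\colon X\to A''$ be the corresponding double cover, branched along $D''+\Pi''$. It is smooth and agrees with $Y$ away from the origin. Since $Y$ is the normalization of $A$ in the function field of $X$, we get a contraction $f\colon X\to Y$.

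The exceptional locus is the fibre $E=E_0\cup E_1$ over $y$, where
$$
\pi^*F=E_0,\qquad \pi^*\Pi''=2E_1.
$$
Here $E_1\simeq\pp^2$. The normal bundle of $\Pi''$ is $\oO(-1-3)$, so that of $E_1$ is $\oO(-2)$. The surface $E_0$ is a double cover of the ruled surface $F\to C$, branched along two disjoint sections. Hence it is a $\pp^1$-bundle $\varpi\colon E_0\to C$. The curve $S=E_0\cap E_1$ is the image of a section $s$ of $\varpi$, and it is the cubic $C$ in $E_1$.

Let $\lambda$ be a line in $E_1$, and let $\ell$ be a fibre of $\varpi$. The curve $\ell$ maps with degree two onto a fibre of $F$. The projection formula and adjunction give the following intersection numbers:
\begin{equation}\label{table}
\begin{array}{c|rrr}
 & E_0 & E_1 & K_X\\ \hline
\lambda & 3 & -2 & -1\\
\ell & -2 & 1 & 0
\end{array}
\end{equation}

\begin{PROP}\label{ex3}
The threefold $X$ has a unique minimal model program. It consists of two divisorial contractions, whose composite is $f$. The contraction $f$ is obstructed at $y$.
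\end{PROP}

\begin{PROOF}
The self-intersection of $S$ on $E_0$ is $E_1\cdot S=-6$. Hence the cone of curves of $E_0$ is spanned by $S$ and $\ell$. As $S\equiv3\lambda$ on $X$, the face $\NE(X/Y)$ of $\NE(X)$ is spanned by $\lambda$ and $\ell$. These two classes are independent by (\ref{table}).

Every $K_X$-negative extremal ray is spanned by a rational curve \cite[Theorem 3.7]{KM}, and every rational curve is contracted by $f$. So, by (\ref{table}), the only such ray is spanned by $\lambda$. The curves in this ray are exactly those in $E_1$. Let $\varphi\colon X\to X_1$ be its contraction. Then $f$ factors through $X_1$, and $K_X=\varphi^*K_{X_1}+\frac12E_1$.

The face $\NE(X_1/Y)$ is the ray spanned by $\varphi_*\ell$, and
$$
K_{X_1}\cdot\varphi_*\ell=\bigl(K_X-\tfrac12E_1\bigr)\cdot\ell=-\tfrac12 .
$$
As before, there is no other negative extremal ray. Its contraction is the divisorial morphism $X_1\to Y$. The program stops here, because $K_Y$ is ample.

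It remains to find a null class. Recall that the map
$$
\Pic^0(C)\to G(C),\qquad \alpha=\sum n_c\,c\ \longmapsto\ \overline\alpha=\sum n_c[\oO_c],
$$
is a well-defined injective homomorphism. Compose it with $\varpi^*$ and with the push-forward to $G(E)=K_E(X)$. Writing $\ell_c=\varpi^{-1}(c)$, we get a homomorphism
$$
j\colon\Pic^0(C)\to K_E(X),\qquad j(\alpha)=\sum n_c[\oO_{\ell_c}].
$$
Its image is divisible.

The homomorphism $j$ is injective. Indeed, the open subset $E\setminus E_1=E_0\setminus S$ of $E$ is a bundle of affine lines over $C$. By homotopy invariance \cite[\S7]{Qu}, the pull-back $G(C)\to G(E_0\setminus S)$ is an isomorphism. The restriction of $j(\alpha)$ to this open subset is the pull-back of $\overline\alpha$.

The restriction of $j(\alpha)$ to $E_1$ is zero for every $\alpha$, since $\Pic^0(C)$ is divisible and $G(\pp^2)\simeq\zz^3$. The derived restriction of $\oO_{\ell_c}$ to the divisor $E_0$ has class
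$$
[\oO_{\ell_c}]-[\oO_{\ell_c}(-E_0)]=[\oO_{\ell_c}]-[\oO_{\ell_c}(2)]=-2[\oO_{s(c)}].
$$
Therefore
\begin{equation}\label{twice}
j(\alpha)|_{E_0}=-s_*(2\overline\alpha).
\end{equation}
Take $\alpha$ of order two. Then $j(\alpha)$ is a nonzero null class in the image of $j$.
\end{PROOF}

\subsection{Examples in higher dimensions}
\label{higher}

Apply the construction of subsection \ref{three} with $m=4$. This time $D'\sim2(b^*L-2\Pi)$. Let $X$ be the corresponding double cover of $A'$, branched along $D'$. It is smooth, and we again have a contraction $f\colon X\to Y$.

The exceptional divisor $E$ is the preimage of $\Pi$. It is a double cover of $\pp^3$ branched along a smooth quartic surface. This is a Fano threefold with Picard number one and $b_3(E)=20$. The bundle $\oO_E(-E)$ is the pull-back of $\oO_{\pp^3}(1)$. Since $K_{A'}=3\Pi$, we have
$$
K_X=f^*K_Y+E.
$$

For $n\ge4$, let $B$ be a product of $n-4$ curves of genus two (a point if $n=4$). The variety $Y\times B$ again has the properties (\ref{prop}).

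\begin{PROP}\label{ex4}
The variety $X\times B$ has a unique minimal model program. It consists of the single divisorial contraction $X\times B\to Y\times B$. This contraction is obstructed at $(y,o)$ for every $o\in B$.
\end{PROP}

\begin{PROOF}
The contracted curves lie in the fibres $E\times\{o\}$. They span one ray, which is $K$-negative and extremal. It contains all rational curves, and the target has ample canonical class. This proves the assertion about the program.

The exceptional locus has the single component $E\times B$. Both groups $K_{E\times\{o\}}(X\times B)$ and $K_{E\times\{o\}}(E\times B)$ are identified with $G(E)$. Under these identifications, restriction is multiplication by $1-[\oO_E(-E)]$.

The threefold $E$ is rationally connected, so $\CH_0(E)=\zz$. By \cite[Theorem 1]{BS}, the group of algebraically trivial classes in $\CH^2(E)$ is isomorphic to the intermediate Jacobian of $E$, which is not zero. Hence there are a smooth connected projective curve $T$ and an irreducible surface $W\subset T\times E$, flat over $T$, whose fibres $W_t$ are not all rationally equivalent on $E$.

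The integral functor with kernel $\oO_W$ gives a homomorphism
$$
j\colon\Pic^0(T)\to G(E),\qquad \sum n_t\,t\longmapsto\sum n_t[\oO_{W_t}].
$$
Its image is divisible. On classes supported in dimension at most one, the second Chern class is additive, and $c_2(\oO_{W_t})=-[W_t]$ in $\CH^2(E)$ \cite[\S15.3]{Fu}. Thus $j\ne0$.

Multiplication by $1-[\oO_E(-E)]$ sends $[\oO_{W_t}]$ into the subgroup generated by the classes of points. This subgroup is infinite cyclic, because $\CH_0(E)=\zz$. A homomorphism from a divisible group to $\zz$ is zero. So every class in the image of $j$ is null.
\end{PROOF}

\section{Good moduli spaces of point objects}

\subsection{Presentations of a contraction}

All stacks in this section are of finite type over $\cc$ and have affine diagonal. A morphism $q\colon\zZ\to M$ to an algebraic space is a {\em good moduli space} if $q_*$ is exact on quasi-coherent sheaves and $q_*\oO_\zZ=\oO_M$. We use the following facts from \cite[4.7, 4.14, 4.16, 6.6, 9.1]{Al}.
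\begin{itemize}
\item The space $M$ is of finite type. The morphism $q$ is surjective, and it is universal among morphisms to algebraic spaces.
\item Any base change of $q$ is a good moduli space. A closed substack of $\zZ$ has its scheme-theoretic image as a good moduli space.
\item The functor $q_*$ preserves coherence.
\item The fibre over a closed point contains a unique closed point, to which all its points specialize.
\end{itemize}
We also use the slice theorem \cite[Theorem 4.12]{AHR}. Let $z\in\zZ$ be a closed point, with stabilizer $H$, which is reductive. Then, over an \'etale neighbourhood of $q(z)$, the morphism $q$ has the form $[\Spec R/H]\to\Spec R^H$, and $z$ is given by an $H$-fixed point. In particular, $q$ has no higher direct images.

Let $f\colon X\to Y$ be a contraction, with the notation of subsection \ref{supports}. Let $\Gamma\subset U\times X$ be the graph of the inclusion, and let $\chi$ be the tautological line bundle on $B\Gm$.

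\begin{DEF}
A {\em presentation} of $f$ consists of a stack $\zZ$ with good moduli space $q\colon\zZ\to Y$, and a perfect complex $\eE$ on $\zZ\times X$, such that
\begin{itemize}
\item[{\it i})] $\eE$ is supported on $\zZ\times_YX$;
\item[{\it ii})] there is an isomorphism $q^{-1}(U)\simeq U\times B\Gm$ over $U$, under which the restriction of $\eE$ to $q^{-1}(U)\times X$ becomes $\oO_\Gamma\otimes\chi$.
\end{itemize}
\end{DEF}

A presentation defines two functors:
\begin{align*}
\Psi&\colon\dD(X)\to\dD(\zZ),&\Psi(F)&=p_{\zZ*}\bigl(\eE^\vee\otimes p_X^*(F\otimes\omega_X[n])\bigr),\\
\Phi&\colon\dD(\zZ)\to\dD(X),&\Phi(Q)&=p_{X*}(\eE\otimes p_\zZ^*Q).
\end{align*}
The second one preserves boundedness and coherence. Indeed, $\eE$ is perfect, and $p_X$ is the composite of the good moduli space $\zZ\times X\to Y\times X$ with a projective morphism.

By condition {\it i}), $\Psi$ takes $\dD_E(X)$ to complexes supported on $q^{-1}(y)$, and $\Phi$ takes such complexes to $\dD_E(X)$.

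\begin{LEM}\label{kernel}
The composite $\Phi\Psi$ is an integral functor. Its kernel $P\in\dD(X\times X)$ is supported on $X\times_YX$, and it restricts on $U\times U$ to the structure sheaf of the diagonal.
\end{LEM}

\begin{PROOF}
By base change and the projection formula, the kernel is
$$
P=p_{13*}\bigl(p_{21}^*\eE^\vee\otimes p_{23}^*\eE\bigr)\otimes p_1^*\omega_X[n],
$$
where the tensor product in parentheses is taken on $X\times\zZ\times X$. The projection $p_{13}$ is again a good moduli space followed by a projective morphism. Hence $P$ is bounded and coherent.

Condition {\it i}) gives the assertion on the support. It also shows that $P|_{U\times U}$ can be computed on $U\times q^{-1}(U)\times U$. There we use {\it ii}) and the isomorphism $\oO_\Gamma^\vee\otimes\omega_X[n]\simeq\oO_\Gamma$. The bundles $\chi$ and $\chi^{-1}$ cancel, and the cohomology of $\oO_{B\Gm}$ is $\cc$ in degree zero. What remains is the convolution of the diagonal of $U$ with itself.
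\end{PROOF}

\subsection{The obstruction}

Let $z$ be the closed point of $q^{-1}(y)$, and let $\eE_z\in\dD_E(X)$ be the corresponding member of the family. The category $\dD(X)$ has the Krull--Schmidt property. Denote by $\Lambda\subset K_E(X)$ the subgroup generated by the classes of the finitely many indecomposable summands of $\eE_z$.

\begin{PROP}\label{finite}
If $Q\in\dD(\zZ)$ is supported on $q^{-1}(y)$, then $[\Phi(Q)]\in\Lambda$.
\end{PROP}

\begin{PROOF}
Pass to the cohomology sheaves of $Q$ and filter them by the powers of the maximal ideal of $y$. We may thus assume that $Q$ is a coherent sheaf on the fibre $\zZ_y$ of $q$.

The good moduli space of $\zZ_y$ is $\Spec\cc$. So the slice theorem gives $\zZ_y=[\Spec R/H]$, with $H$ reductive and $R^H=\cc$. The point $z$ corresponds to an $H$-invariant maximal ideal $\mm\subset R$. We claim that
\begin{equation}\label{vanish}
\Phi(\mm^kQ)=0\qquad\mbox{for $k\gg0$.}
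\end{equation}

Let $V$ be a vector bundle on $\zZ_y$. The spaces $H^0(\zZ_y,\mm^kQ\otimes V)$ form a decreasing sequence of finite-dimensional vector spaces. By Krull's intersection theorem, a section which belongs to all of them vanishes near $z$. Its support is then a closed subset of $\zZ_y$ not containing $z$, hence it is empty. So these spaces are zero for $k\gg0$. Higher cohomology vanishes because $H$ is reductive.

Every perfect complex $V$ on $[\Spec R/H]$ is represented by a bounded complex of vector bundles. Therefore the complex $\mm^kQ\otimes V$ has no hypercohomology for $k\gg0$.

Fix a very ample bundle $\oO(1)$ on $X$. Apply the last statement to the perfect complexes
$$
V_i=p_{\zZ_y*}\bigl(\eE|_{\zZ_y\times X}\otimes\oO(i)\bigr),\qquad 0\le i\le n.
$$
For $k\gg0$, the projection formula gives
$$
H^\bullet\bigl(X,\Phi(\mm^kQ)(i)\bigr)=H^\bullet(\zZ_y,\mm^kQ\otimes V_i)=0,\qquad 0\le i\le n.
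$$
Any $n+1$ consecutive powers of $\oO(1)$ generate $\dD(X)$ up to direct summands. This proves (\ref{vanish}).

Thus $\Phi(Q)\simeq\Phi(Q/\mm^kQ)$ for large $k$. The sheaf $Q/\mm^kQ$ has a finite filtration whose factors are finite-dimensional representations $\rho$ of $H$, placed at $z$. For such a factor, $\Phi(\rho)=(\rho\otimes\eE_z)^H$. As $H$ is reductive, this is a direct summand of $\eE_z^{\oplus\dim\rho}$. Its class is therefore in $\Lambda$.
\end{PROOF}

\begin{THM}\label{obstruction}
A contraction which is obstructed at some point has no presentation.
\end{THM}

\begin{PROOF}
Let $\xi\ne0$ be a null class in a divisible subgroup $J\subset K_E(X)$. Suppose that a presentation exists, and let $P$ be the kernel of $\Phi\Psi$. By lemmas \ref{kernel} and \ref{fix}, we have $P_*\xi=\xi$. By proposition \ref{finite}, $P_*J$ is a divisible subgroup of the finitely generated group $\Lambda$, so it is zero. Hence $\xi=0$, a contradiction.
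\end{PROOF}

\begin{REM}\rm
The null classes found in proposition \ref{ex3} have order two. They would be lost if we compared $P$ with a multiple of the diagonal, as happens when the moduli space is replaced by an alteration carrying a universal family. This is why we work on the stack itself.
\end{REM}

\section{Bridgeland moduli spaces}

\subsection{Stability of skyscraper sheaves}

A {\em stability condition} will be a Bridgeland stability condition \cite{Br2} on $\dD(X)$ which is numerical and has the support property with respect to some quotient of the numerical Grothendieck group, as in \cite{FLZ}. Every semistable object then has a finite filtration with stable factors of the same phase. We use Polishchuk's theorem \cite[Corollary 3.5.2]{Po}: {\em tensoring with a line bundle from $\Pic^0(X)$ fixes every stability condition.}

In this section $f\colon X\to Y$ is a contraction such that $Y$ has a finite morphism to an abelian variety $A$. The group $\widehat A=\Pic^0(A)$ acts on $\dD(X)$ by tensoring with pull-backs. We fix a stability condition $\sigma$. The next lemma is the argument of \cite[\S2]{FLZ}, applied over $Y$.

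\begin{LEM}\label{sky}
\begin{itemize}
\item[{\it i})] If $F\in\dD(X)$ satisfies $F\otimes L\simeq F$ for all $L\in\widehat A$, then $f(\Supp F)$ is finite.
\item[{\it ii})] A semistable object supported at a single point $x\in X$ is a shift of a sheaf. If it is stable, it is a shift of $\oO_x$.
\item[{\it iii})] The sheaf $\oO_x$ is stable for every $x\in U$.
\end{itemize}
\end{LEM}

\begin{PROOF}
In {\it i}), we may assume that $F$ is a sheaf. If $f(\Supp F)$ is infinite, then $\Supp F$ contains an irreducible curve which is not contracted in $A$. Let $T$ be its normalization. The ordinary pull-back of $F$ to $T$, modulo torsion, is a vector bundle of some rank $r>0$. Taking determinants, we see that $L^r$ is trivial on $T$ for all $L\in\widehat A$. Since $\widehat A$ is divisible, the map $\widehat A\to\Pic^0(T)$ is zero. Then $T\to A$ is constant, a contradiction.

In {\it ii}), let $a\le b$ be the lowest and the highest degree in which the object $F$ has cohomology. Choose a surjection $\hH^b(F)\to\oO_x$ and an injection $\oO_x\to\hH^a(F)$. The composite
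$$
F\to\hH^b(F)[-b]\to\oO_x[-b]\to\hH^a(F)[-b]\to F[a-b]
$$
is nonzero on cohomology in degree $b$. A semistable object has no negative self-extensions, so $a=b$. If $F$ is stable, the composite is an isomorphism, whence $F\simeq\oO_x[-b]$.

For {\it iii}), consider the stable factors of the Harder--Narasimhan factors of $\oO_x$. The group $\widehat A$ fixes both $\sigma$ and $\oO_x$, so it permutes the finitely many isomorphism classes of these factors. Being divisible, it fixes each of them. By {\it i}), each factor is supported on finitely many fibres of $f$. It is indecomposable, so it is supported on one fibre. Some factor has $x$ in its support, and the fibre through $x$ is $\{x\}$. By {\it ii}), this factor is a shift of $\oO_x$.
\end{PROOF}

\subsection{The main component and the minimal model}

Let $\mathfrak M$ be Lieblich's stack of complexes on $X$ without negative self-extensions \cite{Lie}. It is algebraic and locally of finite type, and its diagonal is affine (see also \cite{SP}). The universal complex $\eE$ on $\mathfrak M\times X$ is perfect, since $X$ is smooth. Skyscraper sheaves form an open substack $X\times B\Gm\subset\mathfrak M$.

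Let $\phi$ be the phase of $\oO_x$ for some $x\in U$. Denote by $\mM\subset\mathfrak M$ the locus of $\sigma$-semistable objects of phase $\phi$ with the numerical class of $\oO_x$, or else the locus of the stable ones among them. The arguments are the same in both cases. In order to speak about a moduli space, we assume that $\mM$ is an open substack.

By lemma \ref{sky}, all $\oO_x$ with $x\in U$ are stable, and their phases lie in $\phi+2\zz$. Each value is taken on an open subset of $U$, because the shifts of $\mM$ are open. As $U$ is connected, all the phases equal $\phi$. Hence $U\times B\Gm$ is an open substack of $\mM$. Let $\mM_0$ be its closure in $\mM$, with the reduced structure.

\begin{DEF}
If $\mM_0$ is of finite type and has a good moduli space $M_0$, we call $M_0$ the {\em main component} of the moduli space of point objects for $\sigma$.
\end{DEF}

The main component comes with a dominant morphism $U\to M_0$. If $\mM$ is of finite type and has a good moduli space $M$, then $M_0$ exists and is the closure of the image of $U$ in $M$.

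\begin{PROP}\label{present}
Suppose that $M_0$ is separated and that $U\to M_0$ extends to a morphism $Y\to M_0$. Then $f$ has a presentation.
\end{PROP}

\begin{PROOF}
We first show that $f(\Supp\eE_z)$ is finite for every $z\in\mM_0(\cc)$. Tensoring with $L\in\widehat A$ preserves $\mM$ and fixes the points of $U\times B\Gm$. Hence it acts on $\mM_0$ and on $M_0$. On $M_0$ it fixes a dense set of points, so it fixes all points, as $M_0$ is separated.

Let $z_0$ be the closed point of the fibre of $\mM_0\to M_0$ through $z$. It is unique, so $\eE_{z_0}\otimes L\simeq\eE_{z_0}$ for all $L\in\widehat A$. By lemma \ref{sky}, the set $f(\Supp\eE_{z_0})$ is finite. Since $z$ specializes to $z_0$ and the support of $\eE$ is closed, we have $\Supp\eE_z\subset\Supp\eE_{z_0}$. This gives the required finiteness.

Now consider the morphism
$$
U\times B\Gm\longrightarrow\mM_0\times_{M_0}Y
$$
given by the two inclusions. Since $Y\to M_0$ is separated, it is a closed immersion into the open substack $(U\times B\Gm)\times_{M_0}Y$. Let $\zZ$ be the closure of its image, with the reduced structure. Then $U\times B\Gm$ is open and dense in $\zZ$, and
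\begin{equation}\label{open}
\zZ\cap\bigl((U\times B\Gm)\times_{M_0}Y\bigr)=U\times B\Gm .
\end{equation}
The stack $\mM_0\times_{M_0}Y$ has good moduli space $Y$. The scheme-theoretic image of $\zZ$ in $Y$ contains $U$, so it is $Y$. Therefore the projection $q\colon\zZ\to Y$ is a good moduli space. We check that the pull-back of $\eE$ to $\zZ\times X$ satisfies the two conditions for a presentation.

{\it i}) Let $z\in\zZ(\cc)$. Using a smooth atlas, choose a smooth connected curve $T$, a point $t_0\in T$ and a morphism $T\to\zZ$ which sends $t_0$ to $z$ and $T\setminus\{t_0\}$ into $U\times B\Gm$. Let $\eE_T$ be the induced complex on $T\times X$. Its support is the disjoint union of the sets
$$
\Supp\eE_T\cap(T\times_YX)\qquad\mbox{and}\qquad
\Sigma=\{t_0\}\times\bigl(\Supp\eE_z\setminus f^{-1}(q(z))\bigr).
$$
Both are closed, the second because $f(\Supp\eE_z)$ is finite. Hence $\eE_T$ has a direct summand $\eE'$ with support $\Sigma$.

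The fibres of $\eE'$ over $t\ne t_0$ are zero. Numerical classes are constant in a family of perfect complexes, so $\eE'_{t_0}$ is numerically trivial. But $\eE'_{t_0}$ is a direct summand of the semistable object $\eE_z$. If it were nonzero, it would be semistable and would have nonzero central charge. So $\eE'_{t_0}=0$, and $\Sigma$ is empty. This proves that $\eE$ is supported on $\zZ\times_YX$.

{\it ii}) Suppose that $q(z)=x\in U$. By the previous step, $\eE_z$ is supported at $x$. By lemma \ref{sky}, it has the form $F[k]$ with $F$ a sheaf of finite length. Its Euler characteristic is $1$, so $F=\oO_x$. Its phase is $\phi$, so $k=0$. In view of (\ref{open}), this gives $q^{-1}(U)=U\times B\Gm$. The universal complex over this substack is $\oO_\Gamma\otimes\chi$.
\end{PROOF}

\begin{THM}\label{main}
For every $n\ge3$ there is a smooth projective variety $X$ of dimension $n$ with the following properties.
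\begin{itemize}
\item[{\it i})] $X$ has a unique minimal model program. It consists of two divisorial contractions if $n=3$, and of one if $n\ge4$. It ends with a variety $Y$ whose canonical class is ample.
\item[{\it ii})] Let $\sigma$ be any stability condition on $\dD(X)$ for which the main component $M_0$ of the moduli space of semistable, or of stable, point objects exists. If $M_0$ is separated, then the rational map $Y\dashrightarrow M_0$, $x\mapsto\oO_x$, is not a morphism.
\item[{\it iii})] For every such $\sigma$, whether or not $M_0$ is separated, neither $M_0$ nor its normalization is isomorphic to $Y$.
\end{itemize}
\end{THM}

\begin{PROOF}
Let $f\colon X\to Y$ be the contraction of proposition \ref{ex3} if $n=3$, and that of proposition \ref{ex4} if $n\ge4$. These propositions give {\it i}) and show that $f$ is obstructed. By (\ref{prop}), $Y$ is finite over an abelian variety. So {\it ii}) follows from proposition \ref{present} and theorem \ref{obstruction}.

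Since $Y$ is normal, it is enough to prove {\it iii}) for the normalization. Suppose that there is a normalization morphism $\nu\colon Y\to M_0$. It is finite and surjective, and $Y$ is projective, so $M_0$ is separated. The dominant morphism $U\to M_0$ lifts along $\nu$ to a morphism $h\colon U\to Y$.

The variety $X$ is smooth and $Y$ contains no rational curves. Hence $h$ extends to a morphism $X\to Y$ \cite[\S1.1]{KM}, which contracts every rational curve. Any two points in a fibre of $f$ are joined by a chain of rational curves. For $n=3$ this holds because each ruling of $E_0$ meets the plane $E_1$, and for $n\ge4$ because the nontrivial fibres are Fano. So $h$ is constant on the fibres of $f$. As $f_*\oO_X=\oO_Y$, it descends to a morphism $\overline h\colon Y\to Y$. Then $\nu\overline h$ extends $U\to M_0$ to the whole of $Y$, contrary to {\it ii}).
\end{PROOF}

\end{document}
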